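\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\df}{\colon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ncrk}{\operatorname{ncrk}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title{Powers of regular and $\tau$-regular modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
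We answer questions of Bobi\'nski and Schr\"oer on powers of modules over a finite-dimensional algebra.
The maximal rank of a map $P_1^t \to P_0^t$ between powers of projective modules is linear in $t$ beyond a bound which depends only on the algebra.
For monomial algebras it is always linear, and all powers of $\tau$-regular modules are $\tau$-regular.
We also show that regular modules are closed under direct summands, and that arbitrarily high powers are needed to decide if all powers of a module are regular.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents

\parskip2mm


\section{Introduction and main results}\label{sec:1}


We fix an algebraically closed field $K$ and a basic finite-dimensional $K$-algebra $A$.
Modules are finite-dimensional left modules.
They form the category $\md(A)$, and $\proj(A)$ is the subcategory of projectives.
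Ideals are two-sided.

\subsection{Regular and $\tau$-regular modules}
An $A$-module $M$ is a point of the affine scheme of $A$-modules with the same dimension vector.
Let $c(M)$ be the dimension of this scheme at $M$ minus the dimension of the orbit of $M$.
Voigt's Lemma and the Auslander-Reiten formula give
$$
c(M) \le \dim \Ext_A^1(M,M) \le E(M) := \dim \Hom_A(M,\tau_A(M)).
$$
The first inequality is an equality precisely when $M$ is a regular point of the scheme.
Then $M$ is called \emph{regular}.
If $c(M) = E(M)$, then $M$ is called \emph{$\tau$-regular}.
Irreducible components which contain a $\tau$-regular module appeared in \cite{GLS12} in connection with generic bases of cluster algebras, and they were parametrized by Plamondon \cite{P13}.

\subsection{Maximal ranks}
For $P_1,P_0 \in \proj(A)$, put
$$
r(P_1,P_0) := \max\{ \rk(f) \mid f \in \Hom_A(P_1,P_0) \}.
$$
A module is $\tau$-regular if and only if its minimal projective presentation attains this maximum \cite{BS25}.
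So the behaviour of $\tau$-regularity under powers is governed by the condition
\begin{equation}\label{eq:star}
r(P_1^t,P_0^t) = t \cdot r(P_1,P_0) \quad \text{for all } t \ge 1. \tag{$\star$}
\end{equation}
Bobi\'nski and Schr\"oer \cite[Theorem~1.7]{BS26} proved \eqref{eq:star} for $\tau$-tilting finite algebras, for tame algebras, and for algebras whose $\tau$-regular modules have projective dimension at most one.
They also found a $\tau$-regular module whose square is not regular.

\subsection{Three questions}
The following are Questions~1.1, 1.8 and 2.6 in \cite{BS26}.
\begin{itemize}\itemsep2mm

\item[(Q1)]
When does \eqref{eq:star} hold?

\item[(Q2)]
Given $(P_1,P_0)$, does \eqref{eq:star} hold for $(P_1^s,P_0^s)$ for some $s \ge 1$?

\item[(Q3)]
Is a direct summand of a regular module regular?
If some power of $M$ is regular, is $M$ regular?

\end{itemize}

\subsection{Main results}
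For an ideal $\fa$ of $A$, define
\begin{align*}
\lambda_\fa(P_1,P_0) &:= \dim(P_1/\fa P_1) + \dim(\fa P_0),
\\
\rho(P_1,P_0) &:= \min\{ \lambda_\fa(P_1,P_0) \mid \fa \text{ is an ideal of } A \}.
\end{align*}
Note that $\rho(P_1^t,P_0^t) = t \cdot \rho(P_1,P_0)$.

\begin{Thm}\label{thm:main1}
There is some $t_0 = t_0(A) \ge 1$ such that
$$
r(P_1^t,P_0^t) = t \cdot \rho(P_1,P_0)
$$
for all $P_1,P_0 \in \proj(A)$ and all $t \ge t_0$.
\end{Thm}

Thus (Q2) has a positive answer, and every $s \ge t_0$ works for all pairs at once.
It also follows that \eqref{eq:star} holds if and only if $r(P_1,P_0) = \rho(P_1,P_0)$.
To verify this for all pairs, one has to test only finitely many (Corollary~\ref{cor:finite}).

The next theorem settles (Q1) for two classes which contain many wild and $\tau$-tilting infinite algebras.
Recall that $A$ is \emph{monomial} if it is given by a quiver with zero relations.

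\begin{Thm}\label{thm:main2}
Suppose that $A$ is monomial, or that $A$ has only finitely many ideals.
Then \eqref{eq:star} holds for all $P_1,P_0 \in \proj(A)$.
Each $\tau$-regular module has only $\tau$-regular powers, and it has projective dimension at most one over some factor algebra of $A$.
\end{Thm}

In the monomial case, the factor algebra is again monomial, and $r(P_1,P_0)$ is computed by a recursion over paths (Corollary~\ref{cor:recursion}).
The second class contains the incidence algebras of finite posets.

Both parts of (Q3) have a positive answer:

\begin{Thm}\label{thm:main3}
Every direct summand of a regular module is regular.
\end{Thm}

Let $\lev(M)$ be the supremum of all $t \ge 0$ such that $M^t$ is regular.
We call it the \emph{level} of $M$.
By Theorem~\ref{thm:main3}, $M^t$ is regular if and only if $t \le \lev(M)$.
We will see in Corollary~\ref{cor:level} that the level of a $\tau$-regular module is either infinite or smaller than $t_0(A)$.
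Our last result shows that this bound must depend on $A$, and that it has no analogue for regular modules.

\begin{Thm}\label{thm:main4}
\quad
\begin{itemize}\itemsep2mm

\item[(i)]
For each $T \ge 1$, some algebra with three simple modules has a $\tau$-regular module of level $T$.

\item[(ii)]
Let ${\rm char}(K) = 0$.
Then there is a single algebra with three simple modules which has a module of level $T$ for every $T \ge 1$.

\end{itemize}
\end{Thm}

\noindent{\bf Remarks}:
\begin{itemize}\itemsep2mm

\item[(i)]
For one fixed pair, the existence of $s$ in (Q2) is a quick consequence of the theory of non-commutative rank.
It can also be read off from a theorem of Fei \cite{F23}, see Section~\ref{subsec:related}.
The point of Theorem~\ref{thm:main1} is the uniform bound and the formula in terms of ideals.

\item[(ii)]
Theorem~\ref{thm:main3} is an instance of the smoothness of fixed loci of tori, compare \cite{I72}.
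We include a short direct proof.

\item[(iii)]
Our answer to (Q1) consists of a criterion and of two new classes of algebras.
We do not classify all algebras which satisfy \eqref{eq:star}.
We also do not know if Theorem~\ref{thm:main4}(ii) holds in positive characteristic.

\end{itemize}

\subsection{Conventions}
Maps and paths are composed from right to left.
A path $q$ starts in $s(q)$ and ends in $t(q)$, and $e_k$ is the path of length zero at the vertex $k$.
The indecomposable projectives are $P(k) = Ae_k$ for $1 \le k \le n$.

\subsection{Organization of the article}
Section~\ref{sec:2} collects the results that we use.
Theorem~\ref{thm:main1} is proved in Section~\ref{sec:3}, and Theorem~\ref{thm:main2} in Section~\ref{sec:4}.
Section~\ref{sec:5} deals with regular modules and contains the proofs of Theorems~\ref{thm:main3} and \ref{thm:main4}.


\section{Preliminaries and known results}\label{sec:2}


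\subsection{Presentations of $\tau$-regular modules}

\begin{Thm}[{\cite[Theorem~1.1]{BS25}}]\label{thm:BS}
Let $f\df P_1 \to P_0$ be a minimal projective presentation of $M$.
Then $M$ is $\tau$-regular if and only if $\rk(f) = r(P_1,P_0)$.
\end{Thm}

\begin{Lem}[{\cite[Lemma~3.1]{BS26}}]\label{lem:powers}
If $M$ is $\tau$-regular, then $M^t$ is regular if and only if it is $\tau$-regular.
\end{Lem}

\subsection{Spaces of linear maps}
Let $V$ and $W$ be finite-dimensional vector spaces, and let $\cB$ be a subspace of $\Hom_K(V,W)$.
The maps of maximal rank form a dense open subset of $\cB$.
The following observation is classical, see \cite{Fl62}.

\begin{Lem}\label{lem:kernel}
If $f$ has maximal rank in $\cB$, then $g(\Ker(f)) \subseteq \Ima(f)$ for all $g \in \cB$.
\end{Lem}

\begin{proof}
Let $f(v_1),\ldots,f(v_r)$ be a basis of $\Ima(f)$, and suppose that $f(x) = 0$ and $g(x) \notin \Ima(f)$.
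The $r+1$ vectors $(f+\varepsilon g)(v_i)$ and $g(x)$ are linearly independent for $\varepsilon = 0$, hence for almost all $\varepsilon \in K$.
For $\varepsilon \not= 0$ they lie in $\Ima(f+\varepsilon g)$, a contradiction.
\end{proof}

Let $r_t(\cB)$ be the maximal rank in $\cB \otimes M_t(K) \subseteq \Hom_K(V^t,W^t)$.
For a subspace $U$ of $V$, let $\cB U$ be the span of all $g(u)$ with $g \in \cB$ and $u \in U$, and put
$$
\delta(U) := \dim(V/U) + \dim(\cB U).
$$
The minimum of $\delta$ is the \emph{non-commutative rank} $\ncrk(\cB)$.

\begin{Thm}[\cite{FR04}, \cite{IQS18}, \cite{DM17}]\label{thm:ncrk}
We have $r_t(\cB) = t \cdot \ncrk(\cB)$ for all sufficiently large $t$.
\end{Thm}

\subsection{Standard polynomials}
Let
$$
s_m := \sum_{\pi \in S_m} {\rm sgn}(\pi)\, x_{\pi(1)} \cdots x_{\pi(m)} \in K\langle x_1,\ldots,x_m \rangle.
$$

\begin{Thm}[{Amitsur, Levitzki \cite{AL50}}]\label{thm:AL}
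The polynomial $s_{2T}$ vanishes identically on $M_t(K)$ if and only if $t \le T$.
\end{Thm}


\section{Maximal ranks and ideals}\label{sec:3}


\subsection{An upper bound}
For $f\df P_1 \to P_0$ and an ideal $\fa$, let
$$
f/\fa\df P_1/\fa P_1 \to P_0/\fa P_0
$$
be the induced map.

\begin{Lem}\label{lem:bound}
We have $\rk(f) \le \lambda_\fa(P_1,P_0)$.
Equality holds if and only if $\fa \Cok(f) = 0$ and $f/\fa$ is injective.
In this case, $\Cok(f)$ has projective dimension at most one over $A/\fa$.
\end{Lem}

\begin{proof}
We have $\rk(f) = \rk(f/\fa) + \dim(\Ima(f) \cap \fa P_0)$.
This gives the inequality and the criterion for equality.
If $\fa P_0 \subseteq \Ima(f)$, then $\Cok(f) \cong \Cok(f/\fa)$, and the last statement follows.
\end{proof}

\begin{Cor}\label{cor:sharp}
If $r(P_1,P_0) = \lambda_\fa(P_1,P_0)$ for some ideal $\fa$, then \eqref{eq:star} holds for $(P_1,P_0)$.
\end{Cor}

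\begin{proof}
We have $t \cdot r(P_1,P_0) \le r(P_1^t,P_0^t) \le t \cdot \lambda_\fa(P_1,P_0)$.
\end{proof}

\subsection{The non-commutative rank}

\begin{Prop}\label{prop:ncrk}
For $\cB = \Hom_A(P_1,P_0)$, we have $\ncrk(\cB) = \rho(P_1,P_0)$.
\end{Prop}

\begin{proof}
For each ideal $\fa$ we have $\cB(\fa P_1) \subseteq \fa P_0$.
Therefore $\ncrk(\cB) \le \rho(P_1,P_0)$.

For subspaces $U,U'$ of $P_1$, we have $\cB(U+U') = \cB U + \cB U'$ and $\cB(U \cap U') \subseteq \cB U \cap \cB U'$.
It follows that
$$
\delta(U+U') + \delta(U \cap U') \le \delta(U) + \delta(U').
$$
So there is a unique largest subspace $U$ at which $\delta$ is minimal.
For each unit $a$ of $A$ we have $\cB(aU) = a\cB U$, and hence $aU = U$.
The units span $A$.
Thus $U$ is a submodule.

Let $\fa$ be the sum of the left ideals $h(U)$ with $h \in \Hom_A(P_1,A)$.
It is two-sided, since $\Hom_A(P_1,A)$ is a right $A$-module.
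As $P_1$ is projective, every $A$-linear map from $P_1$ to a module $Y$ is a sum of maps $x \mapsto h(x)y$ with $h \in \Hom_A(P_1,A)$ and $y \in Y$.
Applied to the identity of $P_1$, this gives $U \subseteq \fa P_1$.
Applied to $Y = P_0$, it gives $\cB U = \fa P_0$.
Hence $\lambda_\fa(P_1,P_0) \le \delta(U) = \ncrk(\cB)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}
We identify a pair $(P_1,P_0)$ with its vector $v \in \mathbb{N}^{2n}$ of multiplicities.
Taking direct sums of maps shows that
$$
r(v+v') \ge r(v) + r(v').
$$
Each $\lambda_\fa$ is a linear form in $v$, which depends only on the numbers $\dim(\fa e_k)$.
So only finitely many linear forms $\lambda_\fa$ occur.
For each of them,
$$
C_\fa := \{ v \in \mathbb{N}^{2n} \mid \lambda_\fa(v) = \rho(v) \}
$$
is the set of lattice points of a rational polyhedral cone.
By Gordan's Lemma, the monoid $C_\fa$ is finitely generated.
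Choose a finite set $\mathcal{H} \subset \mathbb{N}^{2n}$ which contains generators of all $C_\fa$.

We have $\Hom_A(P_1^t,P_0^t) = \Hom_A(P_1,P_0) \otimes M_t(K)$.
By Theorem~\ref{thm:ncrk} and Proposition~\ref{prop:ncrk}, there is some $t_0$ with $r(th) = t\rho(h)$ for all $h \in \mathcal{H}$ and $t \ge t_0$.

Now let $v$ be arbitrary.
Choose $\fa$ with $v \in C_\fa$, and write $v = h_1 + \cdots + h_m$ with $h_i \in \mathcal{H} \cap C_\fa$.
For $t \ge t_0$ we get
\begin{equation}\label{eq:chain}
r(tv) \ge \sum_i r(th_i) = t \sum_i \lambda_\fa(h_i) = t\lambda_\fa(v) = t\rho(v).
\end{equation}
The opposite inequality is Lemma~\ref{lem:bound}. \qed

\begin{Cor}\label{cor:finite}
A pair $(P_1,P_0)$ satisfies \eqref{eq:star} if and only if $r(P_1,P_0) = \rho(P_1,P_0)$.
All pairs satisfy \eqref{eq:star} if and only if $r(h) = \rho(h)$ for the finitely many $h \in \mathcal{H}$.
\end{Cor}

\begin{proof}
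The first statement follows from Theorem~\ref{thm:main1} and Corollary~\ref{cor:sharp}.
If $r = \rho$ on $\mathcal{H}$, then \eqref{eq:chain} is valid for $t = 1$.
\end{proof}

\begin{Cor}\label{cor:level}
Let $M$ be $\tau$-regular, and assume that $M^t$ is regular for one $t \ge t_0$.
Then all powers of $M$ are $\tau$-regular.
\end{Cor}

\begin{proof}
Let $f\df P_1 \to P_0$ be a minimal projective presentation of $M$.
Then $f^{\oplus t}$ is one of $M^t$.
Lemma~\ref{lem:powers} and Theorems~\ref{thm:BS} and \ref{thm:main1} give $t \cdot \rk(f) = t \cdot \rho(P_1,P_0)$.
By Lemma~\ref{lem:bound}, every $f^{\oplus u}$ has maximal rank.
Now apply Theorem~\ref{thm:BS} again.
\end{proof}

\subsection{Related results}\label{subsec:related}
Crawley-Boevey \cite{CB96} computed the asymptotic dimension of the space of maps from a fixed representation of a quiver to a general one.
For an arbitrary algebra, a fixed module and a fixed weight, Fei \cite{F23} showed that the corresponding formula becomes exact for a suitable multiple of the weight.
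With the injective cogenerator as the fixed module, this is a statement about the ranks of general presentations.
The connection between \eqref{eq:star} and factor algebras was established in \cite[Corollary~1.13]{BS26}.


\section{Monomial algebras}\label{sec:4}


\subsection{Full paths}
Let $A = KQ/I$ be a monomial algebra.
By a \emph{path} we mean a path of length at least zero which is non-zero in $A$.
The paths form a basis of $A$.
If $p = qw$, then $q$ is a \emph{left factor} of $p$.

Let $P = P(i_1) \oplus \cdots \oplus P(i_N)$.
This module has a basis consisting of the pairs $(p,\nu)$, where $p$ is a path with $s(p) = i_\nu$.
For a path $q$, the subspace $qP$ is spanned by those $(p,\nu)$ for which $q$ is a left factor of $p$.
Thus
\begin{equation}\label{eq:tree}
qP = \langle (q,\nu) \mid i_\nu = s(q) \rangle \oplus \bigoplus_a qaP,
\end{equation}
where $a$ runs through the arrows such that $qa$ is a path.

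Fix $P_1,P_0 \in \proj(A)$, and let $m_k$ be the multiplicity of $P(k)$ in $P_1$.
Each $g \in \Hom_A(P_1,P_0)$ restricts to linear maps
$$
g_q\df qP_1 \to qP_0.
$$
There are only finitely many paths.
So we can choose $f \in \Hom_A(P_1,P_0)$ such that, for every $q$, the rank of $f_q$ is maximal among the ranks of all $g_q$.
In particular,
\begin{equation}\label{eq:sum}
r(P_1,P_0) = \rk(f) = \sum_{k=1}^n \rk(f_{e_k}).
\end{equation}
We call a path $q$ \emph{full} if $f_q$ is surjective.

\begin{Lem}\label{lem:full}
If $q$ is not full, then $\rk(f_q) = m_{s(q)} + \sum_a \rk(f_{qa})$.
\end{Lem}

\begin{proof}
Put $k := s(q)$ and $P_1 = P(i_1) \oplus \cdots \oplus P(i_N)$.
Let $x = (x_1,\ldots,x_N)$ be in $\Ker(f_q)$.

Suppose that $q$ occurs with non-zero coefficient in some $x_\nu$.
Then $i_\nu = k$ and $x_\nu = qu$, where $u$ is a unit of the local algebra $e_kAe_k$.
For $y \in e_kP_0$, let $g\df P_1 \to P_0$ send the $\nu$-th generator to $y$ and all other generators to $0$.
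By Lemma~\ref{lem:kernel}, we have
$$
quy = g(x) \in \Ima(f_q).
$$
If $y$ runs through $e_kP_0$, then so does $uy$.
Hence $q$ is full, a contradiction.

It follows that $\Ker(f_q) \subseteq \bigoplus_a qaP_1$.
The map $f$ sends $qaP_1$ into $qaP_0$, and the sum of the spaces $qaP_0$ is direct.
Therefore $\Ker(f_q) = \bigoplus_a \Ker(f_{qa})$.
Now count dimensions in \eqref{eq:tree}.
\end{proof}

\begin{Cor}\label{cor:recursion}
Define numbers $r_q$ by descending induction on the length of $q$: 
$$
r_q := \min\Big\{ \dim(qP_0),\; m_{s(q)} + \sum_a r_{qa} \Big\}.
$$
Then $\rk(f_q) = r_q$ for all paths $q$, and $r(P_1,P_0) = \sum_k r_{e_k}$.
\end{Cor}

\begin{proof}
By induction and \eqref{eq:tree}, both terms in the minimum are upper bounds for $\rk(f_q)$.
The first is attained if $q$ is full, and the second otherwise.
\end{proof}

In particular, the cokernel of a general map $P_1 \to P_0$ has dimension $\dim(e_kP_0) - r_{e_k}$ at the vertex $k$.

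\begin{Prop}\label{prop:monomial}
Let $\fa$ be the ideal generated by the full paths.
Then $r(P_1,P_0) = \lambda_\fa(P_1,P_0)$.
\end{Prop}

\begin{proof}
If $q$ is full and $bq$ is a path, then $bqP_0 = bf(qP_1) = f(bqP_1)$, so $bq$ is full.
Hence $\fa$ is spanned by the paths which have a full left factor.

Claim: If no proper left factor of $q$ is full, then
$$
\rk(f_q) = \dim\big(qP_1/(qP_1 \cap \fa P_1)\big) + \dim(qP_0 \cap \fa P_0).
$$

Proof: We use descending induction on the length of $q$.
If $q$ is full, then $q \in \fa$, and both sides equal $\dim(qP_0)$.
Otherwise $q \notin \fa$, and the induction hypothesis applies to all $qa$.
For $P = P_1$ and for $P = P_0$, the subspace $\fa P$ is spanned by basis elements $(p,\nu)$.
So it is compatible with \eqref{eq:tree}, and it meets the first summand trivially.
Thus the right hand side equals $m_{s(q)} + \sum_a \rk(f_{qa})$.
By Lemma~\ref{lem:full}, this is $\rk(f_q)$. $\square$

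Summing the claim over $q = e_1,\ldots,e_n$ and using \eqref{eq:sum} finishes the proof.
\end{proof}

\noindent{\bf Example}:
Let $Q$ have arrows $a_1,a_2\df 1 \to 2$ and $b\df 2 \to 1$, and let $I$ be generated by all paths of length $4$ in $Q$.
For $P_1 = P(2)^m$ and $P_0 = P(1)^l$, the recursion gives
$$
r_{e_1} = \min\{ m, 2l \}
\text{\quad and \quad}
r_{e_2} = 3\min\{ m, 2l \}.
$$
So $r(P_1,P_0) = \min\{ 4m, 8l \}$, whereas $\dim(P_1) = 6m$ and $\dim(P_0) = 9l$.
For $m \le 2l$, the maximal rank equals $\lambda_\fa(P_1,P_0)$ with $\fa = (ba_1b,\, ba_2b)$.

\subsection{Characterization of $\tau$-regular modules}

\begin{Thm}\label{thm:monomial}
Let $A$ be a monomial algebra, and let $g\df P_1 \to P_0$ be a minimal projective presentation of $M$.
The following are equivalent:
\begin{itemize}\itemsep2mm

\item[(i)]
$M$ is $\tau$-regular;

\item[(ii)]
There is an ideal $\fa$ generated by paths such that $\fa M = 0$ and $g/\fa$ is injective;

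\item[(iii)]
$M^t$ is $\tau$-regular for all $t \ge 1$.

\end{itemize}
\end{Thm}

\begin{proof}
(i) $\implies$ (ii):
By Theorem~\ref{thm:BS} and Proposition~\ref{prop:monomial}, we have $\rk(g) = \lambda_\fa(P_1,P_0)$ for an ideal $\fa$ generated by paths.
Now use Lemma~\ref{lem:bound}.

(ii) $\implies$ (iii):
Lemma~\ref{lem:bound} shows that $\rk(g^{\oplus t}) = \lambda_\fa(P_1^t,P_0^t)$, and that this rank is maximal.
So Theorem~\ref{thm:BS} applies.

(iii) $\implies$ (i) is trivial.
\end{proof}

\subsection{Algebras with finitely many ideals}
Now $A$ is no longer assumed to be monomial.
The next proof adapts the known argument that faithful $\tau$-regular modules have projective dimension at most one, compare \cite{BS26}.

\begin{Prop}\label{prop:distributive}
Suppose that $A$ has only finitely many ideals.
Then for all $P_1,P_0 \in \proj(A)$, there is an ideal $\fa$ with $r(P_1,P_0) = \lambda_\fa(P_1,P_0)$.
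\end{Prop}

\begin{proof}
For each ideal $\mathfrak{b}$, every $A$-linear map $P_1/\mathfrak{b}P_1 \to P_0/\mathfrak{b}P_0$ lifts to a map $P_1 \to P_0$.
So we can choose $f\df P_1 \to P_0$ such that all the maps $f/\mathfrak{b}$ have maximal rank.
Let $\fa$ be the annihilator of $\Cok(f)$.

Suppose that $0 \not= x \in \Ker(f/\fa)$.
There is some $h \in \Hom_A(P_1/\fa P_1,A/\fa)$ with $h(x) \not= 0$.
By Lemma~\ref{lem:kernel}, we have $h(x)y \in \Ima(f/\fa)$ for all $y \in P_0/\fa P_0$.
Thus $h(x)$ annihilates the faithful $A/\fa$-module $\Cok(f)$, a contradiction.
So $f/\fa$ is injective, and Lemma~\ref{lem:bound} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Propositions~\ref{prop:monomial} and \ref{prop:distributive}, together with Corollary~\ref{cor:sharp}, give \eqref{eq:star}.
The statements on $\tau$-regular modules follow from Theorem~\ref{thm:BS} and Lemma~\ref{lem:bound}.
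\end{proof}


\section{Regular modules}\label{sec:5}


\subsection{Direct summands}
In this section, $R' \to R$ denotes a surjection of finite-dimensional commutative local $K$-algebras whose kernel $\mathfrak{n}$ satisfies $\mathfrak{n}^2 = 0$.
We use the infinitesimal criterion:
a $K$-point $x$ of a $K$-scheme of finite type is regular if and only if, for all such $R' \to R$, every $R$-point which reduces to $x$ lifts to an $R'$-point.

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $M \oplus N$ be regular, and let $\mu\df A \to M_d(R)$ be an $R$-point which reduces to $M$.
The direct sum of $\mu$ and $N \otimes R$ lifts to an $R'$-point
$$
a \mapsto \begin{pmatrix} \mu_{11}(a) & \mu_{12}(a) \\ \mu_{21}(a) & \mu_{22}(a) \end{pmatrix}.
$$
The entries of $\mu_{12}(a)$ and $\mu_{21}(a)$ lie in $\mathfrak{n}$.
Hence
$$
\mu_{11}(ab) = \mu_{11}(a)\mu_{11}(b) + \mu_{12}(a)\mu_{21}(b) = \mu_{11}(a)\mu_{11}(b).
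$$
The idempotents $e_k$ act by the standard projections.
So $\mu_{11}$ is an $R'$-point which lifts $\mu$.
\end{proof}

\subsection{$\tau$-regular modules of finite level}
We combine the shape of the example in \cite[Section~4.4]{BS26} with the usual linearization of a non-commutative polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:main4}(i)]
Put $m := 2T$.
Let $L(x_0,\ldots,x_m)$ be the following square matrix of linear forms.
Its columns are indexed by the proper subsets of $\{ 1,\ldots,m \}$, and its rows by the non-empty subsets.
The row $S$ sends a vector $(v_{S'})$ to
$$
-x_0v_S + \sum_{i \in S} (-1)^{|\{ j \in S \,\mid\, j < i \}|}\, x_i v_{S \setminus \{i\}},
$$
where the first term is omitted for $S = \{ 1,\ldots,m \}$.
Let $\cB \subseteq \Hom_K(V,W)$ be the span of the coefficient matrices of $L$.

Substitute $x_0 = 1$ and $x_i = X_i \in M_t(K)$.
Expand a standard polynomial with respect to its first factor.
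This shows that the rows $S \not= \{ 1,\ldots,m \}$ vanish if and only if each $v_S$ is obtained from $v_\varnothing$ by applying the standard polynomial in the $X_i$ with $i \in S$.
The last row then gives $s_m(X_1,\ldots,X_m)v_\varnothing$.
Therefore
$$
\rk L(1,X_1,\ldots,X_m) = t(2^m-2) + \rk s_m(X_1,\ldots,X_m).
$$
The maximal rank of $L(X_0,\ldots,X_m)$ is attained for some invertible $X_0$, and multiplication with $X_0^{-1}$ reduces to $X_0 = 1$.
By Theorem~\ref{thm:AL},
\begin{equation}\label{eq:threshold}
r_t(\cB) = t \cdot r_1(\cB) \iff t \le T.
\end{equation}

Let $A$ be the triangular algebra with $e_kAe_k = K$ for $k = 1,2,3$ and
$$
e_2Ae_1 = \cB, \qquad e_3Ae_2 = V, \qquad e_3Ae_1 = W,
$$
with product $v \cdot g := g(v)$.
A map $P(2)^t \to P(1)^t$ is an element of $\cB \otimes M_t(K)$.
At the vertex $3$, it is the corresponding map $V^t \to W^t$.
At the vertex $2$, it is generically an injective map $K^t \to \cB^t$.
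Thus
$$
r(P(2)^t,P(1)^t) = t + r_t(\cB).
$$
Let $f\df P(2) \to P(1)$ have maximal rank.
It is a minimal projective presentation of $M := \Cok(f)$.
By Theorem~\ref{thm:BS} and \eqref{eq:threshold}, $M^t$ is $\tau$-regular if and only if $t \le T$.
Lemma~\ref{lem:powers} yields $\lev(M) = T$.
\end{proof}

\subsection{One algebra with modules of all levels}
For a finitely presented $K$-algebra $B$, let $\Rep_d(B)$ be the scheme of algebra homomorphisms $B \to M_d(K)$.
We define regular $B$-modules and their levels in the same way as before.
The next lemma is a standard homogenization.

\begin{Lem}\label{lem:homogenize}
There is a finite-dimensional algebra $A$ with three simple modules and an additive functor $X \mapsto X^\sharp$ from finite-dimensional $B$-modules to $\md(A)$ such that $X^\sharp$ is regular if and only if $X$ is regular.
\end{Lem}

\begin{proof}
After adding generators, $B$ has generators $x_1,\ldots,x_m$ and relations of the form $\sum_{i,j=0}^m c_{ij}x_ix_j$, where $x_0 := 1$.
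Let $A$ have arrows $a_i\df 1 \to 2$ and $b_i\df 2 \to 3$ for $0 \le i \le m$, with relations $b_0a_i - b_ia_0$ and $\sum c_{ij}b_ia_j$.
Let $X^\sharp$ have a copy of $X$ at each vertex, with $a_i$ and $b_i$ acting as $x_i$.

In the scheme of $A$-modules with dimension vector $(d,d,d)$, consider the open subscheme where $a_0$ and $b_0$ are invertible.
It is isomorphic to $\GL_d \times \GL_d \times \Rep_d(B)$ via $(a_0,b_0,(a_0^{-1}a_i)_i)$.
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main4}(ii)]
Let $B$ be generated by $\mathsf{e},\mathsf{f},\mathsf{h},Z,J,G_1,G_2$ and invertible elements $U_0,\ldots,U_3$.
Write $Z_k := U_k^{-1}ZU_k$.
We impose the following relations, where $0 \le k \le 3$:
\begin{itemize}\itemsep2mm

\item[(a)]
$[\mathsf{h},\mathsf{e}] = 2\mathsf{e}$, \; $[\mathsf{h},\mathsf{f}] = -2\mathsf{f}$, \; $[\mathsf{e},\mathsf{f}] = \mathsf{h}$;

\item[(b)]
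$G_1$ and $G_2$ are idempotent, and $\mathsf{h}$ commutes with $Z$, $G_1$, $G_2$ and $U_k\mathsf{h}U_k^{-1}$;

\item[(c)]
$(\mathsf{e}-\mathsf{h}-\mathsf{f})J = 0$ and $U_kJ = J$;

\item[(d)]
$Z = Z_0$, \; $G_1Z = 0$, \; $G_2(Z - Z_1Z_2 - Z_3) = 0$.

\end{itemize}
By Lemma~\ref{lem:homogenize}, it is enough to find a $B$-module of level $T$ for each $T \ge 1$.

Let $C := K\langle x_1,\ldots,x_{2T} \rangle/(s_{2T})$.

Claim 1: The origin of $\Rep_t(C)$ is regular if and only if $t \le T$.

Proof: This scheme is cut out of $M_t(K)^{2T}$ by forms of degree $2T \ge 2$.
So its tangent space at the origin is all of $M_t(K)^{2T}$.
Thus the origin is regular if and only if these forms are zero.
Now use Theorem~\ref{thm:AL}. $\square$

We add to the generators of $C$ a generator equal to $0$, the initial products of the monomials of $s_{2T}$, and the partial sums of $s_{2T}$.
This gives a presentation of $C$ with generators $y_1,\ldots,y_p$ and with relations of the two forms
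$$
y_a = 0
\text{\quad and \quad}
y_a = y_by_c + y_d.
$$
(A term with a negative sign is moved to the other side.)
All $y_a$ vanish at the origin.

Let $l$ be the number of relations of the second form, and put $\Gamma := \{ 1,\ldots,p \} \times \{ 1,\ldots,l \}$.
Let $\pi_0$ be the permutation of $\Gamma$ which rotates the second coordinate.
Let $\Gamma_1$ be the set of all $(a,1)$ such that $y_a = 0$ is a relation.
If the $\nu$-th relation of the second form is $y_a = y_by_c + y_d$, we put $(a,\nu)$ into a set $\Gamma_2$.
Choose permutations $\pi_1,\pi_2,\pi_3$ of $\Gamma$ which send each such $(a,\nu)$ to $(b,\nu)$, $(c,\nu)$ and $(d,\nu)$, respectively.
Then $C$ has generators $z_i$ with $i \in \Gamma$, and relations
\begin{equation}\label{eq:system}
\begin{aligned}
z_i &= z_{\pi_0(i)} && (i \in \Gamma),\\
z_i &= 0 && (i \in \Gamma_1),\\
z_i &= z_{\pi_1(i)}z_{\pi_2(i)} + z_{\pi_3(i)} && (i \in \Gamma_2).
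\end{aligned}
\end{equation}

Identify $\Gamma$ with $\{ 1,\ldots,N \}$.
Let $X$ be the simple $\mathfrak{sl}_2$-module of dimension $N$ with highest weight vector $w_1$, and put $w_i := \mathsf{f}^{\,i-1}w_1/(i-1)!$.
We have
$$
\exp(\mathsf{f})\,\mathsf{e}\exp(-\mathsf{f}) = \mathsf{e}-\mathsf{h}-\mathsf{f}.
$$
So the kernel of this operator on $X$ is spanned by $w := w_1 + \cdots + w_N$.
We turn $X$ into a $B$-module as follows:
$Z$ acts as $0$, the element $G_j$ is the coordinate projection onto the span of the $w_i$ with $i \in \Gamma_j$, we have $U_kw_i = w_{\pi_k(i)}$, and $J$ is any map with image $Kw$.

Call a $B$-module structure on $X \otimes R^t$ a \emph{deformation} if it is $R$-linear and reduces to $X^t$.
It is \emph{normalized} if $\mathsf{e},\mathsf{f},\mathsf{h}$ act through the factor $X$.
By complete reducibility of $\mathfrak{sl}_2$-modules, each deformation is conjugate to a normalized one by a matrix which reduces to the identity.

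Claim 2: Normalized deformations correspond bijectively to pairs $(z,j)$.
Here $z = (z_i)$ is a solution of \eqref{eq:system} in $M_t(R)$ which reduces to $0$, and $j\df X \otimes R^t \to R^t$ is an $R$-linear map whose reduction is prescribed by $J$.

Proof: Consider a normalized deformation.
The weights of $X$ are pairwise different.
So by (b), the operators $Z$, $G_1$, $G_2$ and $U_k\mathsf{h}U_k^{-1}$ are block diagonal with respect to the subspaces $w_i \otimes R^t$.
Let $z_i$ be the blocks of $Z$.

The blocks of $G_1$ and $G_2$ are idempotents which reduce to $0$ or $1$.
Hence they equal $0$ or $1$.
Each block of $U_k\mathsf{h}U_k^{-1}$ is annihilated by the minimal polynomial of $\mathsf{h}$ and reduces to a scalar.
This polynomial has simple roots, so the block equals this scalar.
It follows that $U_k$ maps $w_i \otimes R^t$ to $w_{\pi_k(i)} \otimes R^t$.

By (c), we have $J = w \otimes j$ for some $j\df X \otimes R^t \to R^t$.
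The map $j$ is surjective by Nakayama's Lemma.
So $U_k$ fixes $w \otimes R^t$ pointwise, and therefore $U_k(w_i \otimes y) = w_{\pi_k(i)} \otimes y$.
Thus the $i$-th block of $Z_k$ is $z_{\pi_k(i)}$, and (d) becomes \eqref{eq:system}.

Conversely, these formulas define a normalized deformation for each pair $(z,j)$. $\square$

Claim 3: $X^t$ is regular if and only if the origin of $\Rep_t(C)$ is regular.

Proof: We use the infinitesimal criterion.
Suppose that the origin is regular.
Given a deformation over $R$, we normalize it and then lift $z$, $j$ and the conjugating matrix to $R'$.

Conversely, suppose that $X^t$ is regular, and let $z$ be an $R$-point at the origin of $\Rep_t(C)$.
Extend $z$ to a normalized deformation, and lift this deformation to $R'$.
Normalizing the lift by a matrix $g'$ yields an $R'$-point $z'$.
The image of $g'$ over $R$ commutes with $\mathfrak{sl}_2$.
So it has the form $1 \otimes \gamma$ with $\gamma \in \GL_t(R)$, and the image of $z'$ over $R$ is $\gamma z \gamma^{-1}$.
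Conjugating $z'$ back by a lift of $\gamma$ gives a lift of $z$. $\square$

Claims 1 and 3 show that $\lev(X) = T$.
\end{proof}


\begin{thebibliography}{IQS18}

\bibitem[AL50]{AL50}
S.~A. Amitsur, J. Levitzki,
\emph{Minimal identities for algebras},
Proc. Amer. Math. Soc. 1 (1950), 449--463.

\bibitem[BS25]{BS25}
G. Bobi\'nski, J. Schr\"oer,
\emph{Generically $\tau$-regular irreducible components of module varieties},
Preprint (2025).

\bibitem[BS26]{BS26}
G. Bobi\'nski, J. Schr\"oer,
\emph{On the additivity of projective presentations of maximal rank},
Preprint (2026), arXiv:2605.13029.

\bibitem[CB96]{CB96}
W. Crawley-Boevey,
\emph{On homomorphisms from a fixed representation to a general representation of a quiver},
Trans. Amer. Math. Soc. 348 (1996), 1909--1919.

\bibitem[DM17]{DM17}
H. Derksen, V. Makam,
\emph{Polynomial degree bounds for matrix semi-invariants},
Adv. Math. 310 (2017), 44--63.

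\bibitem[F23]{F23}
J. Fei,
\emph{Tropical $F$-polynomials \& general presentations},
J. Lond. Math. Soc. (2) 107 (2023), 2079--2120.

\bibitem[Fl62]{Fl62}
H. Flanders,
\emph{On spaces of linear transformations with bounded rank},
J. London Math. Soc. 37 (1962), 10--16.

\bibitem[FR04]{FR04}
M. Fortin, C. Reutenauer,
\emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank},
S\'em. Lothar. Combin. 52 (2004), Art. B52f.

\bibitem[GLS12]{GLS12}
C. Gei{\ss}, B. Leclerc, J. Schr\"oer,
\emph{Generic bases for cluster algebras and the Chamber Ansatz},
J. Amer. Math. Soc. 25 (2012), 21--76.

\bibitem[I72]{I72}
B. Iversen,
\emph{A fixed point formula for action of tori on algebraic varieties},
Invent. Math. 16 (1972), 229--236.

\bibitem[IQS18]{IQS18}
G. Ivanyos, Y. Qiao, K.~V. Subrahmanyam,
\emph{Constructive non-commutative rank computation is in deterministic polynomial time},
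Comput. Complexity 27 (2018), 561--593.

\bibitem[P13]{P13}
P.-G. Plamondon,
\emph{Generic bases for cluster algebras from the cluster category},
Int. Math. Res. Not. IMRN 2013, no. 10, 2368--2420.

\end{thebibliography}

\end{document}
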